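\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\begin{document}

\title{TELEPORTATION OF THE COLLECTIVE STATE OF $N$ ATOMS VIA CAVITY QUANTUM ELECTRODYNAMICS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show how to teleport, exactly and with certainty, any permutation-symmetric state of a cloud of $N$ atoms which cannot be addressed one by one. Whatever the value of $N$, each cloud crosses a dispersive cavity only twice, and the receiver's correction is a single Ramsey rotation. A register of $O(\log N)$ auxiliary atoms assists the sender. A second version uses coherent fields only and reaches error $\varepsilon$ with $O(\log^4(N/\varepsilon))$ elementary operations. We prove that the number of dispersive passes cannot be reduced for either cloud, and that the classical message of the exact scheme is within three bits of the minimum for a correction by rotations.
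\end{abstract}

\section{INTRODUCTION}

Teleportation \cite{Bennett} moves an unknown quantum state by means of shared entanglement and a classical message. Its central step is a measurement in a set of maximally entangled states, and the difficulty of this step depends on the interactions that the carriers of the state allow. For one atom, a cavity QED realization was proposed by Davidovich \textit{et al} \cite{Davidovich}. Guerra \cite{Guerra} gave a scheme built from Ramsey zones, dispersive passes through a coherent field, and an auxiliary probe atom. That scheme is conditioned on finding the probe excited, which happens with probability at most $1/2$. Deterministic teleportation of one atom has been achieved with trapped ions \cite{Ions}.

The problem is harder when the atom is replaced by a cloud of $N$ atoms on which only collective operations act. The symmetric states of the cloud span a space of dimension $d=N+1$, and only a three-parameter group of its unitaries are rotations. Continuous-variable schemes \cite{Kuzmich,Berry,Krauter} apply to states close to a fully polarized one. Pyrkov and Byrnes \cite{Pyrkov} treated spin coherent states of arbitrary direction. Chaudhary \textit{et al} \cite{Chaudhary} used nondemolition measurements and rotations to teleport the mean spin, but not the full state. Vikram \textit{et al} \cite{Vikram} approximately exchange the full states of two ensembles by scrambling. Their success probability is about $1/d^2$, so that amplitude amplification needs of order $d$ repetitions. Collective controls are universal on the symmetric states \cite{Johnsson,Deliyannis}, so the task is possible in principle. With such controls, however, even preparing one general state takes a number of steps proportional to $N$ \cite{Bond}.

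Here we extend the scheme of \cite{Guerra} from one atom to a cloud of any size. We establish the following results.

\begin{enumerate}
\item[(i)] Every symmetric state of Alice's cloud can be teleported with fidelity one and probability one. Her cloud makes two dispersive passes, after which its level populations are counted. Bob's cloud makes two passes and later receives one Ramsey rotation. The scheme uses $\log_2 d$ ebits, $d^3$ possible messages, $O(\log d)$ auxiliary atoms and $O(d^3)$ elementary operations. With three passes each, two clouds can exchange their states exactly.

\item[(ii)] For $0<\varepsilon<1/2$, the same number of passes suffices to teleport every symmetric state to within trace distance $\varepsilon$ with $O(\log^4(2N/\varepsilon))$ elementary operations. In this version the cavities are fed only with coherent fields and all the interactions are dispersive.

\item[(iii)] For $N\ge2$, exact teleportation is impossible if either cloud makes fewer than two passes, whatever the auxiliary systems. With one pass of Alice's cloud about a fixed axis, some state is received with fidelity at most $1/2+O(N^{-1/4})$. If Bob only rotates his cloud, exact teleportation needs more than $d^3/6$ messages.
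\end{enumerate}

To our knowledge, no earlier scheme teleports the full symmetric state deterministically with a number of dispersive passes independent of $N$. The auxiliary register is a resource which is not assumed in \cite{Chaudhary,Vikram}. Its size is polylogarithmic in $N$, and it never addresses an atom inside a cloud.

We build on several known ideas. Braunstein \textit{et al} \cite{Braunstein} found the abstract measurement for which Bob's correction is an $SU(2)$ rotation. A controlled group action moves the state of an irreducible representation into the control register, a fact used in generalized phase estimation \cite{Harrow}. Burgarth and Giovannetti \cite{Burgarth} transfer a state by cooling a system and reversing the cooling. Efficient Fourier transforms over $SU(2)$ have recently been constructed \cite{Prakash,Schmidhuber}. They offer another route to a polylogarithmic count in (ii), but our derivation does not use them.

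As in \cite{Guerra}, we neglect decoherence and take the dispersive evolution as exact. We also assume that $N$ is known and that all the atoms of a cloud couple equally to the field.

\section{BELL STATES}

Take $N$ cascade atoms with upper, intermediate and lower levels $e$, $f$ and $g$. Only the transition $f\rightleftharpoons e$ couples to the cavity, and the state to be teleported involves $f$ and $g$. Let $\ket m$, $m=0,\dots,N$, be the symmetric state with $m$ atoms in $g$. The cloud is a spin $j=N/2$, with $J_z\ket m=(j-m)\ket m$. A Ramsey zone applies the same $q\in SU(2)$ to each atom, and we write $R(q)$ for the restriction of $q^{\otimes N}$ to the symmetric states. Every such rotation has the form
\begin{equation}
R=Z(\alpha)Y(\beta)Z(\gamma),\qquad Z(\theta)=e^{i\theta J_z},\qquad Y(\theta)=e^{i\theta J_y}. \label{euler}
\end{equation}
The matrix elements $y_{km}(\beta)=\bra kY(\beta)\ket m$ are real.

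An atom crossing the detuned cavity undergoes
\begin{equation}
U=e^{i\varphi a^\dagger a}\ket f\bra f+\ket g\bra g, \label{U}
\end{equation}
where $\varphi$ is adjustable. A cloud therefore undergoes $\exp[i\varphi a^\dagger a(J_z+j)]$. The factor $e^{i\varphi ja^\dagger a}$ acts on the field alone, and one auxiliary atom in $f$ undoes it. Thus a \emph{pass} of the cloud is the operator $Z(\varphi a^\dagger a)$. Between two opposite $\pi/2$ pulses it becomes $Y(\varphi a^\dagger a)$. A \emph{count} is a final measurement of $m$.

The auxiliary atoms are addressed individually and may cross a cavity many times. An \emph{elementary operation} is a Ramsey pulse, a cavity crossing or a detection of one auxiliary atom, or a displacement $D(z)$ of the field. These operations are universal for the auxiliary atoms \cite{Spiller}. Indeed, for $\varphi=\pi$ we have $UD(z)U=D(\sigma z)$, where $\sigma=1$ for $g$ and $\sigma=-1$ for $f$. For two atoms and real $z$,
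\begin{equation}
D(-i\sigma_2z)D(-\sigma_1z)D(i\sigma_2z)D(\sigma_1z)=e^{2iz^2\sigma_1\sigma_2},
\end{equation}
which for $z^2=\pi/8$ is a controlled phase gate up to Ramsey pulses. So a gate on the auxiliary atoms costs $O(1)$ elementary operations.

A register holding an integer $r\in\{0,\dots,N\}$ can set the angle of a pass. To see this we copy $r$ into the photon number of an empty cavity, adding photons one at a time as in \cite{Law}. For $n=0,\dots,N-1$, a flag atom is put in $e$ if $r>n$ and is left in the uncoupled level $g$ otherwise. It crosses the cavity on resonance for the time which takes $\ket e\ket n$ to $\ket f\ket{n+1}$. The flag is then in $f$ exactly when $r>n$, and the register resets it. In the end the cavity holds $r$ photons, up to a known phase. We let the cloud pass, and then empty the cavity by the reverse sequence. Including a fixed Ramsey pulse, we obtain
\begin{equation}
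\ket r\ket\psi\ \rightarrow\ \ket r\,Z(\theta_0+\varphi r)\ket\psi, \label{program}
\end{equation}
or the same with $Y$, in one pass and $O(d^2)$ elementary operations.

The first use of (\ref{program}) is to copy $m$. A $d$-level register $X$ starts in $d^{-1/2}\sum_x\ket x$, and we take $\theta_0=0$ and $\varphi=2\pi/d$. If the cloud is in $\ket m$, the register goes to $d^{-1/2}\sum_xe^{2\pi ix(j-m)/d}\ket x$. These $d$ states are orthonormal, so a fixed unitary on $X$ gives
\begin{equation}
\ket m\ \rightarrow\ \ket m\ket m_X. \label{copy}
\end{equation}

Next we remove all information about $m$ from the cloud. For this we use Fej\'er's quadrature \cite{Fejer}, whose nodes and weights are
\begin{equation}
\beta_r=\frac{\pi(r+\frac12)}{d},\qquad w_r=\frac1d\left[1-2\sum_{s=1}^{\lfloor N/2\rfloor}\frac{\cos2s\beta_r}{4s^2-1}\right],\qquad r=0,\dots,N.
\end{equation}
The weights are positive because $2\sum_{s=1}^\infty(4s^2-1)^{-1}=1$. The functions $\cos l\beta$, $0\le l\le N$, are orthogonal on the nodes. Hence $\sum_rw_r\cos l\beta_r$ is $1/(1-l^2)$ for even $l\le N$ and zero for odd $l\le N$, and these are the values of $\frac12\int_0^\pi\cos l\beta\,\sin\beta\,d\beta$. The quadrature is thus exact for polynomials in $\cos\beta$ of degree at most $N$.

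Now $y_{km}(\beta)$ is homogeneous of degree $N$ in $\cos(\beta/2)$ and $\sin(\beta/2)$, with a definite parity in the latter. Its square is therefore such a polynomial, and Schur orthogonality gives
\begin{equation}
\sum_rw_r\,y_{km}(\beta_r)^2=\frac12\int_0^\pi y_{km}(\beta)^2\sin\beta\,d\beta=\frac1d .
\end{equation}
It follows that, for all $k$ and $m$,
\begin{equation}
\ket{\chi_{km}}=\sqrt d\sum_r\sqrt{w_r}\,y_{km}(\beta_r)\ket r \label{chi}
\end{equation}
is a unit vector.

We prepare a second register $W$ in $\sum_r\sqrt{w_r}\ket r$, and let the second pass apply $Y(\beta_r)$. The two passes together give
\begin{equation}
\ket m\ \rightarrow\ \frac1{\sqrt d}\sum_k\ket k\,\ket m_X\ket{\chi_{km}}_W. \label{two}
\end{equation}
Suppose that the cloud was in $\ket\psi=\sum_m\psi_m\ket m$ and that we now count it. Each result $k$ has probability $1/d$, whatever the state $\ket\psi$. Knowing $k$, we rotate $\ket{\chi_{km}}_W$ to $\ket0_W$ under the control of $X$. The register $X$ is left exactly in $\ket\psi$.

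Instead of counting, we may copy $k$ into a register $X'$ by a third pass, as in (\ref{copy}), and reset $W$ under the control of $X$ and $X'$. For a cloud $A$ this gives
\begin{equation}
\ket\psi_A\ \rightarrow\ \ket\psi_X\,\ket\Phi_{AX'},\qquad \ket\Phi=\frac1{\sqrt d}\sum_k\ket k\ket k. \label{three}
\end{equation}
If the cloud starts in $\ket0$, with all its atoms in $f$, the first pass is unnecessary. Two passes then prepare the Bell state $\ket\Phi$ of the cloud and the register $X'$.

It remains to detect Bell states. We use the maximally entangled states of \cite{Braunstein},
\begin{equation}
\bra{\Phi_R}=\frac1{\sqrt d}\sum_{k,m}R_{km}\,\bra m_X\bra k_{X'},
\end{equation}
which are labelled by rotations. Under the control of $\ket m_X\ket k_{X'}$ we prepare $W$ in $\ket{\chi_{km}}$, and we measure $W$, with result $r$. We then measure $X$ and $X'$ in the Fourier bases
\begin{equation}
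\frac1{\sqrt d}\sum_me^{i\gamma(j-m)}\bra m_X,\qquad \frac1{\sqrt d}\sum_ke^{i\alpha(j-k)}\bra k_{X'},
\end{equation}
where $\alpha$ and $\gamma$ range over the multiples of $2\pi/d$ in $[0,2\pi)$. By (\ref{chi}), the outcome $(\alpha,r,\gamma)$ applies the operator
\begin{equation}
\sqrt{\frac{w_r}{d}}\sum_{k,m}e^{i\alpha(j-k)}y_{km}(\beta_r)e^{i\gamma(j-m)}\bra m_X\bra k_{X'}=\sqrt{w_r}\,\bra{\Phi_R}, \label{bell}
\end{equation}
with $R=Z(\alpha)Y(\beta_r)Z(\gamma)$. Every outcome therefore identifies a Bell state, and none is inconclusive.

\section{TELEPORTATION}

While Alice and Bob are together, they send Bob's cloud $B$, initially in $\ket0$, through two passes and obtain $\ket\Phi_{BX'}$. Bob leaves with the cloud and Alice keeps the register $X'$.

Later Alice receives a cloud $A$ in an unknown state $\ket\psi$. She sends it through the two passes (\ref{two}) and counts it, so that $X$ holds $\ket\psi$. She then performs the measurement (\ref{bell}). For the outcome $(\alpha,r,\gamma)$, Bob's cloud is left in
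\begin{equation}
\sqrt{w_r}\,\bra{\Phi_R}_{XX'}\ \ket\psi_X\ket\Phi_{BX'}=\frac{\sqrt{w_r}}{d}\,R\ket\psi_B. \label{tele}
\end{equation}
The probability of this outcome is $w_r/d^2$, and the $d^3$ probabilities add up to one. Alice communicates $(\alpha,r,\gamma)$, and Bob applies $R^\dagger$ in a Ramsey zone. His cloud is then exactly in $\ket\psi$. Since (\ref{tele}) is linear in $\ket\psi$, any entanglement of $A$ with other systems is transferred as well.

Each of the three registers consists of $\lceil\log_2d\rceil$ atoms. The costliest step is the controlled preparation of the $d^2$ states (\ref{chi}), which takes $O(d^3)$ gates with uniformly controlled rotations \cite{Shende}. No cavity holds more than $N$ photons during a pass.

The same steps exchange the states of two clouds. Each party performs (\ref{three}) on its own cloud, which moves the state into $X$ and leaves the cloud ready to receive another one. The parties exchange the contents of their registers $X$ by ordinary teleportation of the auxiliary atoms. Each then performs (\ref{bell}) and rotates its own cloud. By (\ref{tele}) the exchange is exact and deterministic, and each cloud has made three passes. This completes the proof of (i).

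\section{TELEPORTATION WITH COHERENT STATES}

The scheme above uses Fock states and a number of auxiliary operations polynomial in $N$. We now remove both features at the price of an error $\varepsilon$. We put $L=\log_2(2N/\varepsilon)$. All numbers are computed reversibly with $b=O(L)$ bits. A multiplication then costs $O(b^2)$ gates, and a square root or an inverse trigonometric function costs $O(b^3)$.

First we replace (\ref{program}). Let a register hold an angle $\theta\in[0,4\pi)$. We compute $z=\sqrt{\theta/\varphi}$ and bring an empty cavity to the coherent state $\ket z$, using one conditional displacement for each bit of $z$. The photon number has mean and variance $z^2$. Hence, for every state $\ket\psi$ of the cloud,
\begin{equation}
\big\|\,[Z(\varphi a^\dagger a)-Z(\theta)]\,\ket\psi\ket z\,\big\|\le\varphi jz\le N\sqrt{\pi\varphi}. \label{coherent}
\end{equation}
After the pass we undo the displacements and the computation of $z$. With $\varphi$ of order $\varepsilon^2/N^2$, the register controls the rotation with error $O(\varepsilon)$. The field has $O(N^2/\varepsilon^2)$ photons on average.

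Now let us regard $SU(2)$ as the unit quaternions, and put $R(q)=R(q/|q|)$ for nonzero $q\in\mathbb R^4$. A register $Q$ stores a point of the grid of spacing $h=2^{-b}$ in $[-8,8)^4$. Let $\Lambda$ be the set of grid points in the shell $1\le|q|\le2$. We prepare the uniform superposition over $\Lambda$ in advance, by testing the uniform superposition over the grid. Each attempt succeeds with a probability bounded below by a constant, so $O(L)$ attempts suffice except with probability $O(\varepsilon)$.

From $q$ we compute the Euler angles (\ref{euler}) of $R(q)$. For Alice's cloud, two passes apply $Z(\gamma)$ and $Y(\beta)$. The last factor $Z(\alpha)$ is replaced by a count, with result $k$, and the phase $e^{i\alpha(j-k)}$ on the register. In the analysis we may defer this count to the end. For Bob's cloud, which starts in $\ket0$, the factor $Z(\gamma)$ is only a phase on the register, and two passes apply the other factors. After the angles are uncomputed, Alice holds two registers $Q_A$ and $Q_B$, and the state is, up to $O(\varepsilon)$,
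\begin{equation}
\ket{\Omega(\psi)}_{Q_AA}\,\ket{\Omega(0)}_{Q_BB},\qquad \ket{\Omega(\psi)}=\frac1{\sqrt{|\Lambda|}}\sum_{q\in\Lambda}\ket q\,R(q)\ket\psi. \label{start}
\end{equation}
Our aim is to turn this into $\ket{\Omega(0)}_{Q_AA}\ket{\Omega(\psi)}_{Q_BB}$ by acting on the registers alone. A measurement of $Q_B$, with result $q$, will then leave Bob with $R(q)\ket\psi$.

To this end we introduce two abstract spins $j$, called left and right, and the linear map from them to $Q$ given by
\begin{equation}
S\,\ket k_{\rm l}\ket m_{\rm r}=\sqrt{\frac d{|\Lambda|}}\sum_{q\in\Lambda}R_{km}(q)\ket q .
\end{equation}
By direct substitution,
\begin{equation}
\ket{\Omega(\psi)}=S\big(\ket\Phi_{\rm cloud,\,l}\,\ket\psi_{\rm r}\big). \label{Sform}
\end{equation}
So we have to move the state of the right spin of $Q_A$ to the right spin of $Q_B$. We show first that these spins can be rotated by arithmetic, and then that controlled rotations are enough to move the state.

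For a unit vector $\xi$ of the two spins, let $F_\xi(q)=\sqrt d\sum_{k,m}R_{km}(q)\xi_{km}$. The Cauchy--Schwarz inequality and $R(q)=q^{\otimes N}$ on unit quaternions give, for $|q|,|q'|\ge1$,
\begin{equation}
|F_\xi(q)|\le d,\qquad |F_\xi(q)-F_\xi(q')|\le dN|q-q'|. \label{lip}
\end{equation}
In particular $\|S\|\le d$. The group law gives $F_\xi(qu)=F_{\xi'}(q)$ for $u\in SU(2)$, where $\xi'$ is $\xi$ with the right spin rotated by $R(u)$.

Let $u$ be a rotation about the $x$, $y$ or $z$ axis by an angle of modulus at most $\pi$. The map $q\mapsto qu$ turns two coordinate planes of $\mathbb R^4$ by half that angle. A plane rotation by an angle $\vartheta$ with $|\vartheta|\le\pi/2$ is a product of three shears, with coefficients $-\tan(\vartheta/2)$, $\sin\vartheta$ and $-\tan(\vartheta/2)$ \cite{Paeth}. We round the increment of each shear to the grid and add it modulo $16$. This defines a permutation $p_u$ of the grid, which costs $O(b^2)$ gates. For $|q|\le3$ there is no overflow, so $p_u(q)=qu+O(h)$ and $p_u^{-1}(q)=qu^{-1}+O(h)$.

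Let $T_u$ be the unitary which takes a wave function $G(q)$ to $G(p_u(q))$, and compare $T_uS\xi$ with $S\xi'$. Where both $q$ and $p_u(q)$ lie in $\Lambda$, the amplitudes differ by $O(dNh)/\sqrt{|\Lambda|}$, by (\ref{lip}). Where just one of them does, $q$ is within $O(h)$ of the boundary of the shell. There are $O(h|\Lambda|)$ such points, and at each the amplitudes differ by at most $d/\sqrt{|\Lambda|}$. Elsewhere both amplitudes vanish. Therefore
\begin{equation}
\|T_uS-S\,R(u)_{\rm r}\|=O(d^2\sqrt h). \label{inter}
\end{equation}
The same bound holds when the rotation is controlled by auxiliary atoms.

Next we construct a unitary $V$ which cools a spin $j$ to $\ket0$ using controlled rotations. It consists of rounds, each with fresh auxiliary atoms which later rounds do not touch. A round begins by copying $m$ as in (\ref{copy}), with $d$ replaced by the least power of two not smaller than $d$. This takes $O(L)$ controlled rotations about $z$. If $m>j$, the spin is turned by $\pi$ about $y$. It is then in $\ket n$, with $n=\min(m,N-m)$. If $n=0$ the round ends. Otherwise $1\le n\le j$, and we compute
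\begin{equation}
v=\bra nJ_x^2\ket n=\frac{j+n(2j-n)}2,\qquad \lambda=\frac1{4\sqrt v},\qquad \mu=\frac{\sqrt v}{2j}.
\end{equation}
Note that $j\le j(n+1)/2\le v\le j^2$, so that $\mu\le1/2$.

We take a probe atom in the state $\sigma_z=1$, and apply $e^{-i\lambda\sigma_yJ_x}$ followed by $e^{i\mu\sigma_xJ_y}$. Similar pairs of kicks are used for oscillators in \cite{Hastrup}. In the basis $\sigma_x=\pm1$ of the probe, the spin is acted on by
\begin{equation}
K_\pm=\frac1{\sqrt2}\,e^{\pm i\mu J_y}(\cos\lambda J_x\pm\sin\lambda J_x).
\end{equation}
We have $e^{\mp i\mu J_y}J_ze^{\pm i\mu J_y}=J_z\cos\mu\pm J_x\sin\mu$, and the average of $e^{\pm i\lambda J_x}J_ze^{\mp i\lambda J_x}$ over the two signs is $J_z\cos\lambda$. Hence
\begin{equation}
\sum_\pm K_\pm^\dagger J_zK_\pm=J_z\cos\mu\cos\lambda+\sin\mu\;J_x\sin2\lambda J_x. \label{heis}
\end{equation}

To bound the last term, put $a_n^2=(n+1)(N-n)$, so that $4v=a_n^2+a_{n-1}^2$. Since $a_{n+1}^2\le2a_n^2$ and $a_{n-2}^2\le2a_{n-1}^2$,
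\begin{equation}
\bra nJ_x^4\ket n=v^2+\frac{a_n^2a_{n+1}^2+a_{n-1}^2a_{n-2}^2}{16}\le3v^2 .
\end{equation}
The inequality $x\sin2\lambda x\ge2\lambda x^2-\frac43\lambda^3x^4$ now gives
\begin{equation}
\bra nJ_x\sin2\lambda J_x\ket n\ge2\lambda v-4\lambda^3v^2=\frac7{16}\sqrt v .
\end{equation}
Moreover $\sin\mu\ge23\mu/24$ and $1-\cos\mu\cos\lambda\le(\mu^2+\lambda^2)/2$. By (\ref{heis}) and $v\ge j$, the kicks raise the mean of $J_z$ by at least
\begin{equation}
\frac{161}{768}\frac vj-\frac v{8j}-\frac j{32v}\ \ge\ \frac{41}{768}\frac vj\ \ge\ \frac n{40}.
\end{equation}

The copy of $m$ removes the coherences between different values of $m$ from the state of the spin, and $n\le m$. Each round therefore multiplies the mean of $m$ by at most $39/40$, for any state. After $t=\lceil40\ln(N/\eta^2)\rceil$ rounds the probability of $m\ne0$ is at most $\eta^2$. Thus, writing $\ket{\rm aux}$ for the initial state of the auxiliary atoms,
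\begin{equation}
V\ket\psi\ket{\rm aux}=\ket0\ket{\tilde\psi}+\ket{\rm err},\qquad\big\|\ket{\rm err}\big\|\le\eta,
\end{equation}
where $\ket{\tilde\psi}$ depends linearly on $\ket\psi$. Applying $V^\dagger$ to this equation shows that $V^\dagger\ket0\ket{\tilde\psi}$ is within $\eta$ of $\ket\psi\ket{\rm aux}$. So if $V$ acts on one spin, and $V^\dagger$ then acts on a second spin with the same auxiliary atoms,
\begin{equation}
\big\|V_2^\dagger V_1\ket\psi_1\ket0_2\ket{\rm aux}-\ket0_1\ket\psi_2\ket{\rm aux}\big\|\le2\eta. \label{move}
\end{equation}

Alice runs the circuit $V_2^\dagger V_1$ with each rotation $R(u)$ replaced by $T_u$, on $Q_A$ for the first spin and on $Q_B$ for the second. The angles $\lambda$ and $\mu$ are applied bit by bit, so there are $O(tb)$ controlled rotations. By (\ref{inter}) and $\|S\|\le d$, moving $S\otimes S$ through one of them costs an error $O(d^3\sqrt h)$. These errors add because all the gates are unitary. Truncating the angles changes $V$ by $O(tNh)$, and $S\otimes S$ magnifies this error and that of (\ref{move}) by at most $d^2$. By (\ref{Sform}), the state (\ref{start}) is therefore taken to $\ket{\Omega(0)}_{Q_AA}\ket{\Omega(\psi)}_{Q_BB}$ with error
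\begin{equation}
O(tb\,d^3\sqrt h)+2\eta d^2 .
\end{equation}
We choose $\eta$ to be a small multiple of $\varepsilon/d^2$, so that $t=O(L)$, and $b$ to be a large multiple of $L$. With suitable constants all the errors add up to at most $\varepsilon$. The estimates are operator-norm bounds, so they also hold when $A$ is entangled with other systems.

Finally Alice measures $Q_B$ and sends the $O(L)$ bits of the result $q$, and Bob applies $R(q)^\dagger$. His state, averaged over the outcomes, is within trace distance $\varepsilon$ of the input. Each round of cooling costs $O(b^3)$ gates, so the total is $O(L^4)$, which proves (ii).

\section{LOWER BOUNDS}

We now allow much more than was used above. A pass may be any unitary $\sum_m\ket m\bra m\otimes U_m$, where the $U_m$ act on all the other systems. The Ramsey pulses may depend on any classical data, and the operations on the other systems are unrestricted. By fidelity we mean the overlap $\bra\psi\rho\ket\psi$ of the output with the input. The bounds involve
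\begin{equation}
b_N=\max_q\Big(\sum_k|R_{k0}(q)|\Big)^2 .
\end{equation}
The distribution $|R_{k0}|^2$ is binomial. For $N\ge2$ it is never uniform, so $b_N<d$. Its variance is at most $\tau^2=N/4$. If $\bar k$ is its mean, the Cauchy--Schwarz inequality with the weights $\tau^2+(k-\bar k)^2$ gives
\begin{equation}
b_N\le2\tau^2\left(\frac\pi\tau+\frac1{\tau^2}\right)=\pi\sqrt N+2. \label{bN}
\end{equation}

Let us suppose first that Alice's cloud makes one pass and is then counted. We take the pulse before the pass to be fixed, and absorb it into the input basis. After the pass, measurements on the other systems give a result $s$ with probability $p(s|m)$. The cloud is rotated by $R^s$, and the count gives $k$. For the input $\ket m$ the record $(s,k)$ has the distribution $P_m=p(s|m)|R^s_{km}|^2$. Define
\begin{equation}
\Gamma_m=\sum_{s,k}\sqrt{P_0P_m},\qquad c_{sm}=\sum_k|R^s_{k0}||R^s_{km}| .
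\end{equation}
Two applications of the Cauchy--Schwarz inequality give
\begin{equation}
\Gamma_m^2\le\sum_sp(s|0)\,c_{sm}^2,\qquad c_{sm}^2\le\Big(\sum_k|R^s_{k0}|\Big)\sum_k|R^s_{k0}||R^s_{km}|^2 .
\end{equation}
Summing over $m$ and using unitarity, we find $\sum_m\Gamma_m^2\le b_N$. Since $\Gamma_0=1$, some $m\neq0$ has $\Gamma_m^2\le(b_N-1)/N$.

Once the record exists, the image of $\ket0\bra m$ has trace norm at most $\Gamma_m$, and later operations cannot increase it. The outputs for the orthogonal inputs $(\ket0\pm\ket m)/\sqrt2$ are thus within trace distance $\Gamma_m$ of each other. Their fidelities add up to at most $1+\Gamma_m$, so one of them satisfies
\begin{equation}
F\le\frac12+\frac12\sqrt{\frac{b_N-1}N}. \label{onepass}
\end{equation}
This is less than one for $N\ge2$, and it is $1/2+O(N^{-1/4})$ by (\ref{bN}). Choosing the first pulse at random cannot make the scheme exact, since every choice would then have to be exact.

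The bound also covers two passes without a count. Indeed, a measurement of $J_z$ just before the last pass commutes with that pass and does not affect Bob's output. Hence the three passes used for the exchange of two clouds are necessary as well.

Suppose next that Bob's cloud starts in $\ket0$ and makes one pass. Let the input be maximally entangled with a reference system. For given earlier classical data, the state after the pass is $\sum_mR_{m0}\ket m\ket{E_m}$, where the $\ket{E_m}$ are unit vectors of everything else. Afterwards the cloud is only rotated, according to the outcomes of operations on the other systems. For a single term $\ket m\ket{E_m}$ the cloud is in a pure state in each outcome. The projection of this term on the state $\ket\Phi$ of the reference and the cloud therefore has squared norm at most $1/d$, summed over the outcomes. The triangle inequality then bounds the fidelity with $\ket\Phi$ by
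\begin{equation}
\frac1d\Big(\sum_m|R_{m0}|\Big)^2\le\frac{b_N}d .
\end{equation}
This is less than one for $N\ge2$, and it tends to zero as $N$ grows.

Finally, suppose that teleportation is exact and that Bob's only action is to apply one of $K$ rotations $R(q_s)^\dagger$. The $K$ resulting maps from the input to the output are completely positive and add up to the identity channel. Each is therefore a multiple $p_s$ of it. Before the correction Bob holds $\sum_sp_sR(q_s)\rho R(q_s)^\dagger$, and this cannot depend on the input $\rho$. Taking $\rho$ maximally mixed shows that it is always the maximally mixed state.

Under rotations, the operators on a spin $j$ decompose into the spins $l=0,1,\dots,N$. Hence $\sum_sp_sR^{(l)}(q_s)=0$ for $1\le l\le N$, where $R^{(l)}$ is the representation of spin $l$. The matrix elements of $R^{(0)},\dots,R^{(N)}$ span the even polynomials of degree at most $2N$ on the unit sphere of $\mathbb R^4$. So the points $q_s$, with weights $p_s$, give the exact spherical average of every such polynomial.

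We conclude with the classical argument for cubature formulas \cite{Stroud}. The real homogeneous polynomials of degree $N$ in four variables form a space of dimension $\binom{N+3}3$. If $K$ were smaller than this, a nonzero polynomial $P$ in the space would vanish at every $q_s$. Then $P^2$ would have spherical average zero, which is impossible. Therefore
\begin{equation}
K\ge\frac{(N+1)(N+2)(N+3)}6>\frac{d^3}6 .
\end{equation}
The message of section 3 exceeds this minimum by less than $\log_26<3$ bits, and (iii) is proved. Thus restricting Bob to Ramsey rotations raises the cost of exact teleportation from $2\log_2d$ to $3\log_2d+O(1)$ bits.

In conclusion, the ingredients of the single-atom scheme of \cite{Guerra}, with reusable auxiliary atoms, suffice to teleport the whole symmetric state of a cloud. A large cloud needs no more passes than a cloud of two atoms. The lower bounds on passes concern dispersive couplings and do not apply to a resonant exchange of photons with the cloud. Our costs are numbers of operations rather than durations, and the large fields of section 4 require a correspondingly large detuning. The effects of cavity damping, unequal couplings and atom loss remain to be studied.

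\end{document}
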